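\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Si}{\mathfrak{S}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ch}{\mathrm{ch}\,}
\renewcommand{\k}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Pol}{\mathsf{Pol}}
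\newcommand{\Sch}{\mathsf{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\title[Spin polynomial functors and Fock space]{Spin polynomial functors and the twisted $q$-Fock space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
We prove Axtell's conjecture that spin polynomial functors over an algebraically closed field of characteristic $p\neq2$ categorify the level one Fock space of type $A^{(2)}_{p-1}$, and we lift it to the $q$-deformed Fock space of Kashiwara, Miwa, Petersen and Yung. We construct standard complexes, indexed by $p$-strict partitions, which give a semiorthogonal decomposition of the perfect derived category of the Schur superalgebra $\Qc(n,d)$, $n\ge d$. We then grade $\Qc(n,d)$ so that the classes of these complexes form the standard basis of the $q$-Fock space. As applications we compute graded Cartan determinants, and we show that blocks of equal weight are derived equivalent up to a Clifford twist.
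\end{abstract}
\maketitle

\section{Introduction}

Hong, Touz\'e and Yacobi \cite{HTY} proved that strict polynomial functors in characteristic $p$ categorify the level one Fock space of type $A^{(1)}_{p-1}$. The standard basis of that space consists of the classes of Weyl functors, and the Chevalley generators act by the Pieri rule. The gradings on Schur algebras found by Ariki \cite{Ariki} and by Stroppel and Webster \cite{SW} lift this picture to the $q$-deformed Fock space.

In \cite{Axtell}, Axtell defined the category of \emph{spin polynomial functors}. He identified its degree $d$ part with the category of supermodules over the Schur superalgebra $\Qc(n,d)$ for $n\ge d$. He conjectured that it categorifies a level one Fock space of type $A^{(2)}_{p-1}$, or of type $B_\infty$ if $p=0$.

The $q$-deformation $\F$ of this Fock space is due to Kashiwara, Miwa, Petersen and Yung \cite{KMPY}, and Leclerc and Thibon \cite{LT} proposed it as a model for the spin decomposition numbers of symmetric groups. It differs from its type $A$ counterpart in two ways. Its standard basis is indexed by $p$-strict partitions, and those with a repeated part label no ordinary spin character. It also has negative structure constants. For example, if $p=5$ then
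\begin{equation}\label{eq:example}
f_0\,|5,5,2\ra=(1-q^4)\,|6,5,2\ra+|5,5,2,1\ra .
\end{equation}
Such a formula cannot count the factors in a filtration of a graded module.

In this paper we prove Axtell's conjecture and show that spin polynomial functors categorify $\F$ itself, with its standard basis. The part of the Weyl functors is played by bounded complexes $\Delta(\lambda)$ of projective functors. The signs in (\ref{eq:example}) are those of an Euler characteristic.

The paper is arranged as follows. Section \ref{sec:prelim} recalls the Fock space and the facts about spin polynomial functors and Sergeev superalgebras that we use. In Section \ref{sec:standard} we construct the complexes $\Delta(\lambda)$. We prove in Theorem \ref{thm:sod} that they give a semiorthogonal decomposition of the homotopy category of projective functors. This is a derived substitute for the quasi-hereditary structure of the classical Schur algebra.

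Section \ref{sec:main} contains our main result, Theorem \ref{thm:main}. It states that the category of spin polynomial functors has a graded lift for which the suitably normalized classes of the $\Delta(\lambda)$ are exactly the standard basis vectors $|\lambda\ra$ of the $U_q(\g)$-module $\F$. There is no restriction on $p$ other than $p\neq2$. Axtell's conjecture is the specialization at $q=1$.

In Section \ref{sec:app} we identify the norm of $|\lambda\ra$ with the graded Euler characteristic of the derived endomorphisms of $\Delta(\lambda)$. This gives the graded Cartan determinant of every block of $\Qc(n,d)$. We also relate the basis of projective functors to decomposition numbers, and we classify the blocks up to derived equivalence and Clifford twist. We do not compute the decomposition numbers, and we do not claim that the projective functors give the canonical basis. Appendix \ref{app:grading} proves the existence of the gradings, and Appendix \ref{app:flag} proves a vanishing result on flag superschemes.

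Finally, we describe the closest earlier work. Brundan and Kleshchev \cite{BKcrystal} categorified the basic submodule $V(\Lambda_0)\subset\F$ at $q=1$ by Sergeev superalgebras, and the graded version is due to Kang, Kashiwara, Tsuchioka and Oh \cite{KKT,KKO}. Our categorical action is inherited from theirs, and its existence is the easy part of the conjecture. A general framework for such actions is given by Brundan and Savage \cite{BS}. Euler characteristics and translation functors for $Q(n)$ were studied by Brundan \cite{Brundan}, and branching rules by Kleshchev and Shchigolev \cite{KS}. The space $\F$ is used to compute graded dimensions in \cite{KL}, and generalized graded cellular bases for certain quiver Hecke--Clifford superalgebras appear in \cite{LS}.

Our complexes are modelled on the bar resolutions of Weyl modules in \cite{AB,SY} and on the raising operator formula for Hall--Littlewood functions. They are used much as quasi-exceptional sets are in \cite{Bez}. The principle that rigid modules are gradable is known, see for example \cite{KMV}, although rigidity fails here when $p=3$. The derived equivalences come from the Rickard complexes of \cite{CR,BKodd,ELV}.

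\section{Fock space and spin polynomial functors}\label{sec:prelim}

Throughout, $\k$ is an algebraically closed field of characteristic $p\neq2$. A \emph{copy} of an object $X$ means $X$ or its parity change $\Pi X$, and these have the same class in all Grothendieck groups. Spaces of homomorphisms include the odd ones.

\subsection{The Fock space}
If $p=2\ell+1$, let $I=\{0,\dots,\ell\}$ and let $\g$ be of type $A^{(2)}_{p-1}$, with
\[
(\alpha_0,\alpha_0)=2,\qquad (\alpha_i,\alpha_i)=4\quad(0<i<\ell),\qquad(\alpha_\ell,\alpha_\ell)=8 .
\]
If $p=0$, let $\ell=\infty$, $I=\Z_{\ge0}$, and let $\g$ be of type $B_\infty$. Put $q_i=q^{(\alpha_i,\alpha_i)/2}$.

The \emph{residue} of a box in column $c$ of a Young diagram is the element $i\in I$ with $i(i+1)=c(c-1)$ in $\k$. For a partition $\lambda$, we obtain $\wt(\lambda)$ from $\Lambda_0$ by subtracting $\alpha_i$ for each box of residue $i$. We write $\unlhd$ for the dominance order on compositions, $<$ for the lexicographic order, and $\gamma^+$ for the partition obtained by sorting a composition $\gamma$.

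A partition is \emph{$p$-strict} if every repeated nonzero part is divisible by $p$. Let $h'(\lambda)$ be the number of parts of $\lambda$ not divisible by $p$. It has the same parity as the number of boxes of residue $0$. If $\lambda$ and $\nu$ are $p$-strict and $\nu$ is obtained from $\lambda$ by adding a box of residue $i$, we call $\nu$ an \emph{$i$-child} of $\lambda$, and $\lambda$ an \emph{$i$-parent} of $\nu$.

Let $\F$ be the free $\Z[q,q^{-1}]$-module with basis $|\lambda\ra$ indexed by the $p$-strict partitions, where $|\lambda\ra$ has weight $\wt(\lambda)$. Set $f_i|\lambda\ra=\sum_\nu a(\lambda,\nu)|\nu\ra$, the sum being over the $i$-children of $\lambda$. Here, if the new box lies in row $r$,
\begin{equation}\label{eq:a}
a(\lambda,\nu)=q_i^{\la h_i,\wt(\lambda_{r+1},\lambda_{r+2},\dots)\ra}\cdot
\begin{cases}
1&\text{if }p\nmid\lambda_r,\\
q^{-1}\big(1-(-q^2)^{m_{\lambda_r}(\lambda)}\big)&\text{if }p\mid\lambda_r,\ \lambda_r>0,\\
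q^{-1}&\text{if }\lambda_r=0,
\end{cases}
\end{equation}
and $m_c(\lambda)$ is the multiplicity of the part $c$. Give $\F$ the bilinear form for which the $|\lambda\ra$ are orthogonal with norms
\[
\|\lambda\|=\prod_{c>0,\ p\mid c}\ \prod_{j=1}^{m_c(\lambda)}\big(1-(-q^2)^j\big).
\]
Let $f_i^\dagger$ be the adjoint of $f_i$. Thus $f_i^\dagger|\nu\ra=\sum_\lambda b(\nu,\lambda)|\lambda\ra$, summed over the $i$-parents of $\nu$, with $b(\nu,\lambda)=a(\lambda,\nu)\|\nu\|/\|\lambda\|$. All the coefficients $a(\lambda,\nu)$ and $b(\nu,\lambda)$ are nonzero.

Put $e_i=q_i^{1-\la h_i,\beta\ra}f_i^\dagger$ on the weight space $\beta+\alpha_i$. The operators $e_i,f_i$ make $\F$ into the $U_q(\g)$-module of \cite{KMPY}; see \cite{LT,KL} for this description. The commutator relations say that, on the weight space $\beta$,
\begin{equation}\label{eq:comm}
f_i^\dagger f_j-q^{-(\alpha_i,\alpha_j)}f_jf_i^\dagger
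=\delta_{ij}\,\frac{1-q_i^{2\la h_i,\beta\ra}}{1-q_i^2}.
\end{equation}

For $\nu\neq\emptyset$, let $\nu^-$ be the parent obtained by deleting the last box of the last row. We call $\nu$ \emph{plain} unless its last part is $c$ or $c+1$ for some positive multiple $c$ of $p$. By (\ref{eq:a}),
\begin{equation}\label{eq:tree}
a(\nu^-,\nu)=
\begin{cases}
1&\text{if $\nu$ is plain},\\
q&\text{if the last part is $c$},\\
1+q^2&\text{if the last part is $c+1$}.
\end{cases}
\end{equation}
If $\nu$ is plain then also $b(\nu,\nu^-)=1$.

\subsection{Spin polynomial functors}
Let $\C(m)$ be the Clifford superalgebra on $m$ odd generators, and $\U(1)$ the right regular $\C(1)$-supermodule. The category $\Gamma^d\mathsf{smod}_{\C(1)}$ has as objects the finite dimensional right $\C(1)$-supermodules, and as morphism spaces $\Gamma^d\Hom_{\C(1)}(U,V)$. A spin polynomial functor of degree $d$ is an even linear functor from this category to finite dimensional superspaces. We write $\Pol_d$ for the category of these functors, denoted $\Pol^{\mathrm{(II)}}_d$ in \cite{Axtell}, and $\Pol=\bigoplus_d\Pol_d$.

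Evaluation at $\U(1)^{\oplus n}$ is an equivalence from $\Pol_d$ to finite dimensional $\Qc(n,d)$-supermodules when $n\ge d$ \cite{Axtell}. The representable functor $\Gamma^{d,U}$ is projective. For $U=\U(1)^{\oplus n}$ it is the sum of the functors $\Gamma^\gamma=\Gamma^{\gamma_1}\otimes\dots\otimes\Gamma^{\gamma_n}$ over the compositions $\gamma$ of $d$, and $\Hom(\Gamma^\gamma,T)$ is the $\gamma$-weight space $T_\gamma$. We say that $T$ \emph{has weights $\unlhd\,\kappa$} if $T_\gamma\ne0$ implies $\gamma^+\unlhd\kappa$. For a complex, this refers to its cohomology.

By \cite{BKprojective,BKmodular}, the simple objects of $\Pol_d$ up to parity are the $L(\lambda)$ with $\lambda$ a $p$-strict partition of $d$. The functor $L(\lambda)$ has weights $\unlhd\,\lambda$, and $\dim L(\lambda)_\lambda=2^{\lceil h'(\lambda)/2\rceil}$. It has an odd automorphism exactly when $h'(\lambda)$ is odd. Let $P(\lambda)$ be its projective cover. Then, up to parity changes,
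\begin{equation}\label{eq:Gamma}
\Gamma^\lambda\cong P(\lambda)^{\oplus2^{\lfloor h'(\lambda)/2\rfloor}}\oplus\big(\text{copies of }P(\mu),\ \mu\rhd\lambda\big),
\end{equation}
where the first term is absent if the partition $\lambda$ is not $p$-strict.

Define $FT=T\otimes\Id$, and let $(ET)(V)$ be the part of $T(V\oplus\U(1))$ of degree one in $\U(1)$. Both $F$ and $E$ are exact. They preserve projectives, by the exponential property of divided powers.

\subsection{Young supermodules}\label{sec:young}
Let $\W(d)=\C(1)\wr\Si_d$ be the Sergeev superalgebra. It is the endomorphism superalgebra of $\Id^{\otimes d}$, and $\Sch T=T_{(1^d)}$ is a $\W(d)$-supermodule. We have $\Sch\Gamma^{d,U}=\Hom_{\W(d)}(U^{\otimes d},\W(d))$ and
\[
\Hom(\Gamma^{d,U},\Gamma^{d,V})=\Hom_{\W(d)}(V^{\otimes d},U^{\otimes d}).
\]
Since $\W(d)$ is self-injective, $\Sch$ is fully faithful on projectives. We call their images \emph{Young supermodules}, and we identify projective functors with Young supermodules.

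Taking multilinear parts shows that $\Sch$ turns $F$ and $E$ into induction and restriction for $\W(d)\subset\W(d+1)$. These are biadjoint, as the $\W(d)$ are twisted group algebras. Natural transformations between exact functors extend uniquely from projectives, so $F$ and $E$ are biadjoint on $\Pol$.

The blocks of $\W(d)$ are labelled by weights $\Lambda_0-\alpha$ of $\g$, which record the eigenvalues of the squared Jucys--Murphy elements \cite{BKcrystal,Kleshchev}. They correspond under $\Sch$ to the blocks of $\Pol_d$, and $P(\lambda)$ lies in the block labelled $\wt(\lambda)$. Indeed, $\wt$ is constant on the simple objects of a block by the linkage principle of \cite{BKmodular}. Each block of $\W(d)$ contains an ordinary spin character, indexed by a strict partition $\mu$. The label of that block is $\wt(\mu)$, and the reduction of the corresponding functor has $L(\mu)$ as a composition factor.

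Hence $F=\bigoplus_iF_i$ and $E=\bigoplus_iE_i$, where $F_i$ lowers the label by $\alpha_i$ and $E_i$ raises it by $\alpha_i$.

\subsection{Quiver Hecke superalgebras}\label{sec:KKT}
We use the following results; see also the account in \cite{KL}.

By \cite{KKT}, $\W(d)$ is a cyclotomic quiver Hecke--Clifford superalgebra. This gives it a $\Z$-grading compatible with the parity and with the inclusion $\W(d)\subset\W(d+1)$. The block labelled $\Lambda_0-\alpha$ is graded Morita superequivalent to $R_\alpha\otimes\C(m)$. Here $R_\alpha$ is the cyclotomic quiver Hecke superalgebra attached to $\g$ and $\Lambda_0$, and $m$ is the coefficient of $\alpha_0$ in $\alpha$. For $i\ne0$, the functors $F_i$ and $E_i$ correspond to two copies of $i$-induction and $i$-restriction for the $R_\alpha$. For $i=0$, they correspond to $0$-induction and $0$-restriction combined with induction and restriction for $\C(m)\subset\C(m+1)$.

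Let $q$ denote the shift which raises degrees by one. By \cite{KKO}, $i$-induction and $i$-restriction for the $R_\alpha$ satisfy (\ref{eq:comm}) in place of $f_i$ and $f_i^\dagger$. After moving negative terms to the other side, these relations are isomorphisms of functors on all graded supermodules, up to parity changes. Moreover, the square of $0$-induction is the sum of two copies of one functor, shifted by $q$ and by $q^{-1}$.

\section{Standard complexes}\label{sec:standard}

Let $\D$ be the bounded homotopy category of projective objects of $\Pol$. It is a full subcategory of the derived category.

\subsection{The construction}
Fix $\gamma\in\Z_{\ge0}^h$ and put $U=\U(1)^{\oplus h}$. Let $N\subset Q(h)=\mathrm{Aut}_{\C(1)}(U)$ be the supergroup of upper unitriangular matrices. We take weights for the diagonal torus $\mathbb{G}_m^h$. Then $\k[N]$ is freely generated by one even and one odd element of each weight $\eps_k-\eps_j$, $j<k$. Let $\k[N]_+$ be its augmentation ideal.

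For a $\C(1)$-supermodule $V$, let $\Oc$ be the coordinate ring of the affine superspace $\Hom_{\C(1)}(U,V)$. It is a $Q(h)$-supermodule, whose weight space $\Oc_\mu$ is dual to $\Gamma^\mu(V)$. Let $C^\bullet(N,\Oc)=\Oc\otimes\k[N]_+^{\otimes\bullet}$ be the normalized Hochschild complex.

\begin{definition}
The complex of spin polynomial functors $\Delta_\gamma$ is given by
\[
\Delta_\gamma(V)=\big(C^\bullet(N,\Oc)_\gamma\big)^\vee .
\]
\end{definition}

The differentials are natural in $V$, because $N$ acts on $\Gamma^{d,U}$ through $U$.

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(i)] $\Delta_\gamma$ is a bounded complex in degrees $\le0$. Its term of degree $0$ is $\Gamma^\gamma$, and its other terms are sums of copies of $\Gamma^\mu$ with $\mu\rhd\gamma$. Also $\Delta_{(\gamma,0)}=\Delta_\gamma$.
\item[(ii)] $\Delta_\gamma$ has weights $\unlhd\,\gamma^+$.
\end{itemize}
\end{lemma}

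\begin{proof}
The term of degree $-j$ is dual to $\bigoplus_\mu\Oc_\mu\otimes(\k[N]_+^{\otimes j})_{\gamma-\mu}$. A summand is nonzero only if $\mu\in\Z^h_{\ge0}$ and $\mu-\gamma$ is a sum of at least $j$ positive roots. Every weight of $\Oc$ or $\k[N]$ has nonnegative last coordinate, so only the first $h$ columns contribute to $\Delta_{(\gamma,0)}$. This proves (i). Part (ii) is proved in Appendix \ref{app:flag}.
\end{proof}

\subsection{A semiorthogonal decomposition}
Write $\Hom^\bullet(X,Y)=\bigoplus_j\Hom_\D(X,Y[j])$, and let $\la X\ra$ be the triangulated subcategory generated by $X$ and $\Pi X$.

\begin{theorem}\label{thm:sod}
There are indecomposable objects $\Delta(\lambda)\in\D$, indexed by the $p$-strict partitions, with the following properties.
\begin{itemize}
\item[(i)] $\Delta(\lambda)$ has weights $\unlhd\,\lambda$. There is a triangle $X\to P(\lambda)\to\Delta(\lambda)$, where $X$ lies in degrees $\le0$ and its terms are sums of copies of $P(\mu)$ with $\mu\rhd\lambda$.
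\item[(ii)] For a partition $\lambda$, the complex $\Delta_\lambda$ is a sum of $2^{\lfloor h'(\lambda)/2\rfloor}$ copies of $\Delta(\lambda)$ if $\lambda$ is $p$-strict, and is zero in $\D$ otherwise.
\item[(iii)] $\Hom^\bullet(\Delta(\mu),\Delta(\lambda))=0$ unless $\mu\unlhd\lambda$, and the subcategories $\la\Delta(\lambda)\ra$ generate $\D$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\lambda$ be a partition, and let $\D'$ be generated by the copies of the $P(\mu)$ with $\mu\rhd\lambda$. Lemma \ref{lem:basic} and (\ref{eq:Gamma}) give a triangle $X'\to\Gamma^\lambda\to\Delta_\lambda$ with $X'\in\D'$ and $\Hom^\bullet(\D',\Delta_\lambda)=0$. A triangle with these two properties is functorial in its middle term. As $\D$ is a Krull--Schmidt category, the triangle decomposes according to (\ref{eq:Gamma}).

A summand $P(\mu)\in\D'$ contributes zero to $\Delta_\lambda$. If $\lambda$ is $p$-strict, we define $\Delta(\lambda)$ to be the contribution of $P(\lambda)$. This gives (i) and (ii). We have $\Delta(\lambda)\neq0$ since $P(\lambda)\notin\D'$. The superalgebra $\End(\Delta(\lambda))=\Hom(P(\lambda),\Delta(\lambda))$ is a quotient of $\End(P(\lambda))$, so $\Delta(\lambda)$ is indecomposable.

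By (i), $\Delta(\mu)$ is built from the $P(\kappa)$ with $\kappa\unrhd\mu$, and $\Hom^\bullet(P(\kappa),\Delta(\lambda))=0$ unless $\kappa\unlhd\lambda$. This is the vanishing in (iii). Descending induction using (i) shows that $P(\lambda)$ is built from the $\Delta(\mu)$ with $\mu\unrhd\lambda$.
\end{proof}

By (iii), every $X\in\D$ has a functorial finite filtration with factors $X_{[\lambda]}\in\la\Delta(\lambda)\ra$. We call these its \emph{layers}. The lexicographically largest layer maps to $X$, and $X$ maps to the smallest. Each functor $X\mapsto X_{[\lambda]}$ is triangulated.

\begin{lemma}\label{lem:single}
Let $\lambda$ be a partition with $h$ nonzero parts, and let $\gamma=\lambda\pm\eps_j$ with $j\le h$. Then $\Delta_\gamma\in\la\Delta(\gamma^+)\ra$ if $\gamma^+$ is $p$-strict, and $\Delta_\gamma=0$ otherwise.
\end{lemma}

\begin{proof}
We first show that a partition $\mu\unrhd\gamma$ satisfies $\mu\unrhd\gamma^+$. One obtains $\gamma^+$ by sorting an interval of rows, ending in row $s$ say, whose entries all lie in $\{c,c+1\}$ for some $c$. Suppose that some partial sum of $\mu$ is smaller than that of $\gamma^+$, and let the first such sum end in row $r$. Then $r$ lies in the interval and $\mu_r<\gamma_r^+\le c+1$. Hence $\mu_k\le c\le\gamma_k^+$ for $r<k\le s$. So the $s$-th partial sum of $\mu$ is smaller than that of $\gamma^+$, which equals that of $\gamma$. This is a contradiction.

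By Lemma \ref{lem:basic}(i), every nonzero layer of $\Delta_\gamma$ therefore has a label $\unrhd\,\gamma^+$. Let $\mu$ be the lexicographically largest such label. Then
\[
\Hom^\bullet(P(\mu),\Delta_\gamma)=\Hom^\bullet\big(\Delta(\mu),(\Delta_\gamma)_{[\mu]}\big)\ne0 .
\]
Lemma \ref{lem:basic}(ii) gives $\mu\unlhd\gamma^+$. So $\gamma^+$ is the only possible label.
\end{proof}

\subsection{Branching}

\begin{lemma}\label{lem:pieri}
Let $\lambda$ be a partition with $h$ nonzero parts. In $\D$:
\begin{itemize}
\item[(i)] $F\Delta_\lambda$ has a filtration with factors $\Delta_{(\lambda,1)}$ and $\Delta_{\lambda+\eps_j}\otimes\k^{1|1}$, $1\le j\le h$;
\item[(ii)] $E\Delta_\lambda$ has a filtration with factors $\Delta_{\lambda-\eps_j}\otimes\k^{1|1}$, $1\le j\le h$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The transpose of the universal map $U\to V$ is an equivariant map $\theta:\Oc\otimes V^\vee\to\Oc\otimes U^\vee$. Apply $C^\bullet(N,-)_\lambda$ and dualize. The source of $\theta$ gives $F\Delta_\lambda$. The supermodule $U^\vee$ has a filtration whose factors have dimension $1|1$, trivial $N$-action and weights $-\eps_j$. So the target of $\theta$ gives a complex filtered by the $\Delta_{\lambda+\eps_j}\otimes\k^{1|1}$.

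It remains to see that the two-term complex $\theta$ gives $\Delta_{(\lambda,1)}$. When $U$ is replaced by $U\oplus\U(1)$, the supergroup $N$ becomes $N\ltimes N'$ with $N'=\Hom_{\C(1)}(\U(1),U)\cong U$, and $\Oc$ becomes $\Oc\otimes\k[V]$. The part of $C^\bullet(N',\Oc\otimes\k[V])$ whose weights have last coordinate $1$ is exactly $\theta$. Now use $R\Gamma(N\ltimes N',-)=R\Gamma(N,R\Gamma(N',-))$.

(ii) When $V$ is replaced by $V\oplus\U(1)$, the part of the coordinate ring of degree one in the new summand is $\Oc\otimes\Hom_{\C(1)}(U,\U(1))^\vee$. The second tensor factor has a filtration whose factors have dimension $1|1$, trivial $N$-action and weights $\eps_j$.
\end{proof}

\begin{proposition}\label{prop:branch}
\begin{itemize}
\item[(i)] The nonzero layers of $F_i\Delta(\lambda)$ are labelled by $i$-children of $\lambda$. Those of $E_i\Delta(\nu)$ are labelled by $i$-parents of $\nu$.
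\item[(ii)] Let $\lambda=\nu^-$. Then $(F\Delta_\lambda)_{[\nu]}$ is one copy of $\Delta_\nu$ if the last part of $\nu$ is $1$, and the sum of two copies otherwise. If $\nu$ is plain, then $(E\Delta_\nu)_{[\lambda]}$ is the sum of two copies of $\Delta_\lambda$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:single}, each factor in Lemma \ref{lem:pieri} lies in a single layer, whose label is found by sorting. Since $\Delta(\mu)$ lies in the block $\wt(\mu)$, this proves (i).

In (ii), exactly one factor has the required label. For $F$ this is because all rows of $\lambda$ above the new box are longer than the row which receives it. For $E$ it is because the last part of a plain partition is not repeated.
\end{proof}

\section{Categorification of the $q$-Fock space}\label{sec:main}

\subsection{Graded spin polynomial functors}
The next result is proved in Appendix \ref{app:grading}.

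\begin{proposition}\label{prop:gradable}
Every indecomposable Young supermodule has a $\Z$-grading compatible with its parity and with the grading of $\W(d)$. It is unique up to isomorphism and shift.
\end{proposition}

Choose a grading on each $P(\lambda)$, with $P(\emptyset)=\k$ in degree zero. This grades the endomorphism superalgebra of a projective generator of $\Pol_d$, and in particular it grades $\Qc(n,d)$ for $n\ge d$. Graded supermodules over these superalgebras form the graded lift of $\Pol$. Its projective objects are the graded Young supermodules. Let $\widetilde\D$ be their bounded homotopy category. The functors $F_i$ and $E_i$ act on $\widetilde\D$, and $F_i$ is left adjoint to $E_i$ with no degree shift.

The standard complexes lift to $\widetilde\D$. To see this, let $P'=\bigoplus_{\mu\rhd\lambda}P(\mu)$. By Theorem \ref{thm:sod}(i), the $\End(P')$-supermodule $\Hom(P',P(\lambda))$ has a finite projective resolution, namely $\Hom(P',X)$. So its minimal graded projective resolution is finite. This resolution defines a graded lift of $X\to P(\lambda)$, whose cone we again call $\Delta(\lambda)$. Theorem \ref{thm:sod}(iii) now gives layers in $\widetilde\D$, compatible with forgetting the grading.

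Let $t(\lambda)\in\{0,1\}$ be the parity of $h'(\lambda)$, which is constant on each block. In $\mathbb{R}\otimes K_0(\widetilde\D)$ put
\[
\pi_\lambda=2^{-t(\lambda)/2}[P(\lambda)],\qquad \delta_\lambda=2^{-t(\lambda)/2}[\Delta(\lambda)].
\]
These are two bases of the same free $\Z[q,q^{-1}]$-module $\K$. Put $n_0=\sqrt2$ and $n_i=2$ for $i\neq0$, and define operators
\[
f_i=n_i^{-1}[F_i],\qquad f_i^\dagger=n_i^{-1}[E_i].
\]

These scalars only undo the Clifford factors in \S\ref{sec:KKT}. Indeed, the integer $m$ there has parity $t(\lambda)$, and $P(\lambda)$ has an odd automorphism exactly when $t(\lambda)=1$. So $P(\lambda)$ comes from an indecomposable $R_\alpha$-supermodule $P^R(\lambda)$ by tensoring with $\C(t(\lambda))$. If we identify $\pi_\lambda$ with $[P^R(\lambda)]$, then $f_i$ and $f_i^\dagger$ become $i$-induction and $i$-restriction. Therefore $\K$ is stable under $f_i$, $f_i^\dagger$ and $f_0^2/(q+q^{-1})$, and (\ref{eq:comm}) holds on $\K$.

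By Proposition \ref{prop:branch}(i) we may write
\[
f_i\delta_\lambda=\sum_\nu a'(\lambda,\nu)\,\delta_\nu,\qquad
f_i^\dagger\delta_\nu=\sum_\lambda b'(\nu,\lambda)\,\delta_\lambda,
\]
with sums over $i$-children and $i$-parents, and coefficients in $\Z[q,q^{-1}]$. We shall compute some of the coefficients directly and deduce the others from (\ref{eq:comm}).

\begin{lemma}\label{lem:a}
There is a unique choice of shifts of the $P(\nu)$, $\nu\neq\emptyset$, such that $a'(\nu^-,\nu)=a(\nu^-,\nu)$ for all $\nu\ne\emptyset$.
\end{lemma}

\begin{proof}
Let $\lambda=\nu^-$. By Proposition \ref{prop:branch}(ii), the layer $(F\Delta(\lambda))_{[\nu]}$ becomes a direct sum of copies of $\Delta(\nu)$ when the grading is forgotten. By the graded Krull--Schmidt theorem \cite{GG}, it is a direct sum of degree shifts of such copies. So $a'(\lambda,\nu)$ has nonnegative coefficients.

At $q=1$ we have $[\Delta_\mu]=2^{h'(\mu)/2}\delta_\mu$. Hence
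\[
a'(\lambda,\nu)\big|_{q=1}=s\cdot n_i^{-1}\cdot2^{(h'(\nu)-h'(\lambda))/2},
\]
where $i$ is the residue of the new box and $s\in\{1,2\}$ is the number of copies in Proposition \ref{prop:branch}(ii). This value is $2$ if the last part of $\nu$ is $c+1$ for a positive multiple $c$ of $p$, and is $1$ in all other cases. When it is $1$, the polynomial $a'(\lambda,\nu)$ is a power of $q$.

When it is $2$, the coefficient of $\delta_\nu$ in $f_0^2\delta_{\lambda^-}$ is $a'(\lambda^-,\lambda)a'(\lambda,\nu)$. This is divisible by $q+q^{-1}$, and its first factor is a power of $q$. So $a'(\lambda,\nu)$ is a power of $q$ times $1+q^2$.

In all cases $a'(\lambda,\nu)$ agrees with (\ref{eq:tree}) up to a power of $q$. We remove that power by shifting $P(\nu)$, by induction on $|\nu|$.
\end{proof}

We fix these shifts from now on.

\begin{lemma}\label{lem:b}
If $\nu$ is plain, then $b'(\nu,\nu^-)=1=b(\nu,\nu^-)$.
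\end{lemma}

\begin{proof}
Let $\lambda=\nu^-$, and let $i$ be the residue of the deleted box. As in the previous proof, Proposition \ref{prop:branch}(ii) shows that $(E_i\Delta(\nu))_{[\lambda]}$ is a direct sum of shifted copies of $\Delta(\lambda)$. It also gives
\[
b'(\nu,\lambda)\big|_{q=1}=2\cdot n_i^{-1}\cdot 2^{(h'(\lambda)-h'(\nu))/2}=1.
\]
Thus $b'(\nu,\lambda)=q^x$ for some $x\in\Z$.

Put $Z=(F_i\Delta(\lambda))_{[\nu]}$ and $Z'=(E_iZ)_{[\lambda]}$. By Lemma \ref{lem:a}, $Z$ is a nonzero sum of unshifted copies of $\Delta(\nu)$. So $Z'$ is a sum of copies of $q^x\Delta(\lambda)$.

The partition $\lambda$ is the lexicographically largest parent of $\nu$. Also $\nu$ is the smallest $i$-child of $\lambda$. Indeed, a smaller child could only be the $0$-child $(\lambda,1)$, and if $i=0$ then $\nu=(\lambda,1)$ because $\nu$ is plain. Semiorthogonality and adjunction therefore give
\[
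\End(Z)\cong\Hom(F_i\Delta(\lambda),Z)\cong\Hom(\Delta(\lambda),E_iZ)\cong\Hom(\Delta(\lambda),Z'),
\]
where morphisms of all internal degrees are included. These are isomorphisms of graded right supermodules over $A=\End(\Delta(\lambda))$. Here $A$ acts on $\End(Z)$ through the homomorphism $A\to\End(Z)$ given by functoriality of layers.

It follows that $\End(Z)$ is generated over $A$ by elements of degree $x$. Suppose $x\neq0$. The elements of $A$ of degree $-x$ lie in its radical $J$, since $\Delta(\lambda)$ is indecomposable. So the left ideal $\End(Z)J$ contains $1$ and equals $\End(Z)$. This is impossible, because $J$ is nilpotent.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
The map $\delta_\lambda\mapsto|\lambda\ra$ is an isomorphism $\K\to\F$ which preserves weights and intertwines the operators $f_i$ and $f_i^\dagger$. Thus graded spin polynomial functors categorify the $U_q(\g)$-module $\F$, and the standard complexes categorify its standard basis.
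\end{theorem}

\begin{proof}
Call $\nu$ \emph{settled} if $a'(\lambda,\nu)=a(\lambda,\nu)$ and $b'(\nu,\lambda)=b(\nu,\lambda)$ for every parent $\lambda$ of $\nu$. We assume that all $p$-strict partitions of size less than $d$ are settled, and prove that those of size $d$ are.

Let $\lambda\neq\mu$ be parents of $\nu$, where $|\nu|=d$. Their only common child is $\nu$, and their only possible common parent is their intersection. Take the coefficient of $\delta_\mu$ when (\ref{eq:comm}) is applied to $\delta_\lambda$, and compare with the same calculation in $\F$. The terms coming from $f_jf_i^\dagger$ agree by induction. Hence
\begin{equation}\label{eq:off}
a'(\lambda,\nu)\,b'(\nu,\mu)=a(\lambda,\nu)\,b(\nu,\mu).
\end{equation}
Similarly, for $|\lambda|=d-1$ the coefficient of $\delta_\lambda$ in the case $i=j=0$ gives
\begin{equation}\label{eq:diag}
\sum_\nu a'(\lambda,\nu)\,b'(\nu,\lambda)=\sum_\nu a(\lambda,\nu)\,b(\nu,\lambda),
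\end{equation}
with sums over the $0$-children of $\lambda$.

We claim that $\nu$ is settled as soon as $b'(\nu,\nu^-)=b(\nu,\nu^-)$. Recall that all the coefficients $a$ and $b$ are nonzero. Taking $\mu=\nu^-$ in (\ref{eq:off}) gives $a'(\lambda,\nu)=a(\lambda,\nu)$ for the other parents $\lambda$. Taking $\lambda=\nu^-$ and using Lemma \ref{lem:a} gives $b'(\nu,\mu)=b(\nu,\mu)$ for the other parents $\mu$. This proves the claim. By Lemma \ref{lem:b}, every plain partition of size $d$ is settled.

Next suppose that the last part of $\nu$ is a positive multiple $c$ of $p$, and put $\lambda=\nu^-$. Every $0$-child of $\lambda$ other than $\nu$ has last part $c-1$ or $1$. It is plain, since $p\ne2$, and hence settled. So (\ref{eq:diag}) reduces to the equality of the terms indexed by $\nu$. By Lemma \ref{lem:a} we get $b'(\nu,\lambda)=b(\nu,\lambda)$, and $\nu$ is settled.

Finally, suppose that the last part of $\nu$ is $c+1$. The other $0$-children of $\nu^-$ have last part $c$ or $1$, so they are settled by the two previous cases. The same argument settles $\nu$.
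\end{proof}

\begin{corollary}[Axtell's conjecture]
The category $\Pol$ categorifies the level one Fock space of $\g$. More precisely, the functors $E_i$ and $F_i$ are exact and biadjoint, the quiver Hecke--Clifford superalgebras act on the powers of $F$, and the commutation isomorphisms of \cite{KKO} hold up to the Clifford factors of \S\ref{sec:KKT}. The operators $n_i^{-1}[E_i]$ and $n_i^{-1}[F_i]$ make the complexified Grothendieck group of projectives into the $\g$-module $\F|_{q=1}$, and that of $\Pol$ into its restricted dual.
\end{corollary}

\begin{proof}
The natural transformations in question exist on all $\W(d)$-supermodules. They restrict to Young supermodules and extend to $\Pol$, as in \S\ref{sec:young}. The statement about projectives is Theorem \ref{thm:main} at $q=1$. The last statement follows by adjunction from the pairing $\dim\Hom(P,T)$.
\end{proof}

\section{Applications to Schur superalgebras}\label{sec:app}

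In this section $n\ge d$, so that the blocks of $\Qc(n,d)$ are those of $\Pol_d$.

\subsection{Graded Cartan determinants}
Define the graded Euler form on $\K$ by extending
\[
\chi(X,Y)=\sum_j(-1)^j\dim_q\Hom(X,Y[j]).
\]
It is linear in the second variable and antilinear in the first, for the involution $\overline q=q^{-1}$. The graded Cartan matrix of a block is $(\chi(\pi_\lambda,\pi_\mu))_{\lambda,\mu}$.

\begin{corollary}\label{cor:norm}
For every $p$-strict partition $\lambda$ we have $\chi(\delta_\lambda,\delta_\lambda)=\|\lambda\|$. The graded Cartan determinant of the block labelled $\beta$ is
\[
\prod_{\wt(\lambda)=\beta}\ \prod_{c>0,\ p\mid c}\ \prod_{j=1}^{m_c(\lambda)}\big(1-(-q^2)^j\big).
\]
\end{corollary}

\begin{proof}
Put $r(\lambda)=\chi(\delta_\lambda,\delta_\lambda)/\|\lambda\|$, so that $r(\emptyset)=1$. Suppose that $u\delta_\nu$ is the lexicographically smallest term of $f_i^k\delta_\lambda$, and that the largest term of $(f_i^\dagger)^k\delta_\nu$ is indexed by $\lambda$. By Theorem \ref{thm:main}, the latter term has coefficient $u\|\nu\|/\|\lambda\|$. Adjunction and Theorem \ref{thm:sod}(iii) give
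\[
\overline u\,\chi(\delta_\nu,\delta_\nu)=\chi(f_i^k\delta_\lambda,\delta_\nu)=u\,\frac{\|\nu\|}{\|\lambda\|}\,\chi(\delta_\lambda,\delta_\lambda).
\]
So $r(\nu)=r(\lambda)$ if $\overline u=u$.

If $\nu$ is plain, this applies to the pair $\nu^-,\nu$ with $k=1$ and $u=1$. If $\nu$ is not plain, it applies to the pair $\nu^-,(\nu,1)$ with $i=0$ and $k=2$. In this case (\ref{eq:a}) gives $u=q+q^{-1}$ or $u=(q+q^{-1})^2$. Since $(\nu,1)$ is plain, we get $r(\nu)=r((\nu,1))=r(\nu^-)$. Hence $r=1$ by induction.

Finally, $\chi$ is triangular in the basis $\delta_\lambda$, and the transition matrix to the basis $\pi_\lambda$ is unitriangular.
\end{proof}

\subsection{Decomposition numbers}
By Theorems \ref{thm:sod} and \ref{thm:main}, the indecomposable projective functors give a basis
\[
\pi_\mu=|\mu\ra+\sum_{\lambda\rhd\mu}d_{\lambda\mu}(q)\,|\lambda\ra,\qquad d_{\lambda\mu}(q)\in\Z[q,q^{-1}],
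\]
of the whole Fock space. Put $d_{\mu\mu}=1$. Let $Q_\lambda$ be Schur's $Q$-function, which is zero if $\lambda$ has a repeated nonzero part.

\begin{corollary}
The Euler character of $\Delta_\lambda$ is $Q_\lambda$, and
\[
\ch P(\mu)=\sum_{\lambda\ \mathrm{strict}}2^{(t(\mu)-h'(\lambda))/2}\,d_{\lambda\mu}(1)\,Q_\lambda .
\]
\end{corollary}

\begin{proof}
The character of $\Gamma^r$ is $Q_{(r)}$. The alternating sum of the characters of the $\k[N]_+^{\otimes j}$ is the inverse of the character of $\k[N]$. In terms of raising operators, this gives
\[
\ch\Delta_\lambda=\prod_{j<k}\frac{1-R_{jk}}{1+R_{jk}}\;Q_{(\lambda_1)}Q_{(\lambda_2)}\cdots .
\]
The right side is $Q_\lambda$ by \cite[III.2, III.8]{Macdonald}. Now use $[\Delta_\lambda]=2^{h'(\lambda)/2}\delta_\lambda$ at $q=1$.
\end{proof}

The irreducible characters in characteristic zero are the $Q_\lambda$ with $\lambda$ strict, up to powers of $2$. So by Brauer reciprocity the $d_{\lambda\mu}(1)$ with $\lambda$ strict are the decomposition numbers of $\Qc(n,d)$, up to powers of $2$. They include those of $\W(d)$, and hence those of the spin symmetric group algebra.

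If $\lambda$ is $p$-strict but not strict, then $\Delta(\lambda)$ is nonzero and has character zero. It therefore has cohomology in both even and odd degrees. This is the meaning of the basis vectors of $\F$ which correspond to no ordinary character.

\subsection{Derived equivalences}
Let $p=2\ell+1$. Blocks are also labelled by a $p$-bar core $\rho$ and a weight $w\ge0$. The corresponding label in our notation is $\wt(\rho)$ minus $w$ times the null root, and $\wt(\rho)$ lies in the Weyl group orbit of $\Lambda_0$ (see \cite{KL}). Derived equivalences are understood to commute with $\Pi$.

\begin{theorem}
Let $B$ and $B'$ be blocks of $\Qc(n,d)$ and $\Qc(n',d')$, where $n\ge d$ and $n'\ge d'$, with cores $\rho,\rho'$ and weights $w,w'$. Then $B$ is derived equivalent to $B'$ or to $B'\otimes\C(1)$ if and only if $w=w'$. If $w=w'$, the first alternative holds when the numbers of parts of $\rho$ and $\rho'$ have the same parity, and the second holds otherwise.
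\end{theorem}

\begin{proof}
The number of simple $B$-supermodules up to parity is the number of $(\ell+1)$-multipartitions of $w$. It is unchanged by derived equivalence and by tensoring with $\C(1)$, and it determines $w$.

Conversely, let $w=w'$. The labels $\Lambda_0-\alpha$ and $\Lambda_0-\alpha'$ of the two blocks lie in one Weyl group orbit. Let $\mathcal{Y}_\alpha$ be the additive category generated by the copies of the $R_\alpha$-supermodules $P^R(\lambda)$. We claim that $K^b(\mathcal{Y}_\alpha)\simeq K^b(\mathcal{Y}_{\alpha'})$. We may assume that the labels differ by a simple reflection $s_i$.

The Rickard complex for $s_i$ induces an equivalence between the bounded \emph{homotopy} categories of supermodules over $R_\alpha$ and $R_{\alpha'}$. This is \cite[Theorem 6.4]{CR} for $i\ne0$, and its odd analogue \cite{BKodd} (see also \cite{ELV}) for $i=0$. The latter is stated for graded supermodules, which suffices for us by Proposition \ref{prop:gradable}. The terms of this complex and of its adjoint are summands of composites of $i$-induction and $i$-restriction. These functors preserve $\bigoplus_\alpha\mathcal{Y}_\alpha$, so the claim follows.

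The projective $B$-supermodules are obtained from $\mathcal{Y}_\alpha$ by a Clifford twist if the number of boxes of residue $0$ is odd, and without a twist otherwise. That number has the parity of the number of parts of $\rho$. The theorem now follows from \cite{Rickard}.
\end{proof}

\appendix

\section{Gradings on Young supermodules}\label{app:grading}

Let $U=\U(1)^{\oplus d}$ and $M=U^{\otimes d}$. Up to parity, every indecomposable Young supermodule of degree $d$ is a summand of $\Hom_{\W(d)}(M,\W(d))$. The supermodule $M$ can have self-extensions when $p=3$, but the following weaker property always holds.

\begin{lemma}\label{lem:central}
An even class $\xi\in\Ext^1_{\W(d)}(M,M)$ which commutes with $\End_{\W(d)}(M)$ is zero.
\end{lemma}

\begin{proof}
Put $X=\End_{\C(1)}(U)$. Since $\C(d)$ is semisimple, $\Ext^j_{\W(d)}(M,M)=H^j(\Si_d,X^{\otimes d})$. A homogeneous basis of $X$ decomposes $X^{\otimes d}$ into modules induced from sign characters $\sigma$ of Young subgroups $H$. Let $H^+$ be the subgroup generated by the $3$-cycles in $H$. Its index is a power of $2$, and $\sigma$ is trivial on it. So $H^1(H,\sigma)$ embeds in $\Hom(H^+,\k)$. This proves the lemma unless $p=3$ and $d\ge3$. In that case it shows that restriction to $\Si_3$ is injective on $H^1(\Si_d,X^{\otimes d})$.

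So let $p=3$ and $m=d-3\ge0$. Only the cubes of odd basis vectors contribute to $H^1(\Si_3,X^{\otimes3})$. This space is therefore the purely odd Frobenius twist $X_1^{(1)}$, and $\Gamma^3X$ acts on it through the quotient $X_0^{(1)}$. As a bimodule over $X_0=\End(U_0)$, the space $X_1$ is isomorphic to $X_0$.

The restriction of $\xi$ lies in $X_1^{(1)}\otimes\Gamma^mX$. It may thus be regarded as an odd element
\[
\xi'\in\End(U_0^{(1)})\otimes\Gamma^mX
\]
which supercommutes with $\Gamma^dX=\Qc(d,d)$. In other words, $\xi'$ is an odd endomorphism of the functor $F^mI^{(1)}$, where $I^{(1)}(V)=V_0^{(1)}$.

We have $EI^{(1)}=0$ and $\End(I^{(1)})=\k$. By adjunction,
\[
\End(F^mI^{(1)})=\Hom\big(I^{(1)},I^{(1)}\otimes E^m(\Id^{\otimes m})\big)=\End(\Id^{\otimes m})\cong\W(m).
\]
So $\xi'=1\otimes z$ for an odd element $z\in\End(\Id^{\otimes m})$. Since $z$ also lies in $\Gamma^mX$, it supercommutes with all natural endomorphisms of $\Id^{\otimes m}$. Thus $z$ is supercentral in $\W(m)$.

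The standard basis of $\W(m)$ is a group up to signs. If an odd basis element $g$ occurred in $z$, it would have the same coefficient in $z$ and in $gzg^{-1}=-z$. Hence $z=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gradable}]
Let $\varphi_t$ be the automorphism of $\W(d)$ which multiplies the part of degree $j$ by $t^j$. Let $M_\epsilon$ be $M[[\epsilon]]$ with the action twisted by $\varphi_{1+\epsilon}$. Twisting by an automorphism does not change the commutant. So every endomorphism of $M_\epsilon/\epsilon^rM_\epsilon$ lifts to $M_\epsilon$.

Suppose that we have trivialized the deformation $M_\epsilon$ modulo $\epsilon^r$. The obstruction to extending the trivialization modulo $\epsilon^{r+1}$ is an even class $\xi\in\Ext^1_{\W(d)}(M,M)$. An element $f\in\End_{\W(d)}(M)$ acts modulo $\epsilon^r$ through the trivialization, and the obstruction to lifting it one step further is $\pm(\xi f-f\xi)$. This vanishes, so $\xi=0$ by Lemma \ref{lem:central}. Hence $M_\epsilon\cong M[[\epsilon]]$.

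Let $G$ be the algebraic group of pairs $(g,t)$, where $t\in\mathbb{G}_m$ and $g$ is an even linear automorphism of $M$ which is semilinear for $\varphi_t$. We have found a $\k[[\epsilon]]$-point of $G$ with $t=1+\epsilon$. So $G\to\mathbb{G}_m$ is dominant, and hence surjective. A maximal torus of $G_{\mathrm{red}}$ then contains a one-parameter subgroup which projects to $t\mapsto t^k$ for some $k\ge1$.

This subgroup grades $M$ by $\frac1k\Z$, compatibly with $\W(d)$. Each coset of $\Z$ gives a direct summand, and shifting these summands produces a $\Z$-grading on $M$. By \cite{GG}, the indecomposable summands of a gradable module are gradable, uniquely up to isomorphism and shift. This applies to supermodules, viewed as modules over $\W(d)\rtimes\Z_2$.
\end{proof}

\section{Cohomology on flag superschemes}\label{app:flag}

We prove Lemma \ref{lem:basic}(ii). Keep the notation of Section \ref{sec:standard}, and take $V=\U(1)^{\oplus n}$. The length of $\Delta_\gamma$ does not depend on $n$. So we may assume that $n\ge|\gamma|$ and that $C^j(N,\Oc)_\gamma=0$ for $j\ge n-h$.

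Let $\Omega\subset\Hom_{\C(1)}(U,V)$ be the open subsuperscheme of injective maps. Its complement is supported on the $n\times h$ matrices of rank less than $h$, which have codimension $n-h+1$. Also $\Oc$ is free over the polynomial ring on its even generators. Hence $\Oc\to R\Gamma(\Omega,\Oc_\Omega)$ is an isomorphism on cohomology in degrees less than $n-h$.

Let $B=Q(1)^h\ltimes N$. Then $\Omega$ is a locally trivial principal $B$-bundle over the flag superscheme $Y=Q(n)/\mathbf{P}$. Here $\mathbf{P}$ is the standard upper triangular parabolic with Levi factor $Q(1)^h\times Q(n-h)$; see \cite{Brundan} for these quotients. Since $\k[B]$ is an injective $N$-supermodule, we obtain
\[
H^j(N,\Oc)_\gamma\cong H^j(Y,\mathcal{E})\qquad(j<n-h),
\]
where $\mathcal{E}$ is the $Q(n)$-equivariant vector bundle associated with $\k[Q(1)^h]_\gamma$. The diagonal torus of the even subgroup $GL_n\subset Q(n)$ acts on the fibre of $\mathcal{E}$ at the base point with weight $-\gamma$.

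Filter $\mathcal{E}$ by the powers of the ideal generated by the odd functions. The factors are homogeneous vector bundles on an ordinary partial flag variety of $GL_n$. Their fibres are the tensor products of the fibre of $\mathcal{E}$ with the exterior powers of the odd cotangent space. The weights of that cotangent space are distinct positive roots. Pull these bundles back to the full flag variety, which does not change their cohomology, and filter them by line bundles. The line bundles that occur have fibre of weight $-\xi$, where
\[
\xi=\gamma-\sum_{\alpha\in S}\alpha
\]
and $S$ is a set of distinct positive roots of $GL_n$.

Let $\varrho$ be half the sum of the positive roots, and choose $w\in\Si_n$ such that $w(\xi+\varrho)$ is dominant. By the strong linkage principle \cite[II.6.13]{Jantzen}, all weights of the dual of the cohomology of this line bundle are $\unlhd\,w(\xi+\varrho)-\varrho$.

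Now $\varrho-\sum_{\alpha\in S}\alpha$ has the form $\frac12\sum_{\alpha>0}\pm\alpha$. Its image under $w$ has the same form, and so is $\unlhd\,\varrho$. Therefore
\[
w(\xi+\varrho)-\varrho\ \unlhd\ w\gamma\ \unlhd\ \gamma^+ .
\]
Thus every weight of the cohomology of $\Delta_\gamma(V)$ is $\unlhd\,\gamma^+$. Since the set of these weights is stable under permutations, the lemma follows.\qed

\end{document}
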